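\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,hyperref}
\makeatletter \@addtoreset{equation}{section} \makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Unitary random band matrices: the exact law of an eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study unitary band matrices built from independent Haar matrices at the vertices of a finite directed graph. For every graph, hence in every dimension, and for every band width, we compute the joint law of all entries of an eigenvector. It is the law of the stationary flow of a random walk in a Dirichlet environment, biased along a random spanning tree and weighted by the average of an explicit determinant in a classical Heisenberg model. On the ring this average is evaluated by $2\times2$ transfer matrices. At the critical band width $W\asymp\sqrt N$ this gives the limiting law of the eigenvector and of the level velocity in closed form.
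\end{abstract}

\section{Introduction}\label{s:1}

Let $G=(V,E)$ be a finite, strongly connected directed graph without loops, $|V|\ge2$. An edge $e$ goes from $e_-$ to $e_+$ and carries $W_e\ge1$ channels, and we assume that
\[
\sum_{e_-=x}W_e=\sum_{e_+=x}W_e=:n_x,\qquad x\in V.
\]
Put $N=\sum_eW_e$ and
\[
\cH=\bigoplus_{e\in E}\mathbb{C}^{W_e},\qquad I_x=\bigoplus_{e_+=x}\mathbb{C}^{W_e},\qquad O_x=\bigoplus_{e_-=x}\mathbb{C}^{W_e}.
\]
Our ensemble consists of the $N\times N$ unitary matrices
\begin{equation}\label{U}
U=\bigoplus_{x\in V}U_x,\qquad U_x:I_x\to O_x\ \hbox{ independent and Haar distributed.}
\end{equation}
An undirected graph is regarded as a directed one by taking each edge in both directions. If $G$ is the discrete torus and $W_e=W$, then $U$ is a $d$-dimensional block band matrix of the unitary symmetry class, with blocks of size $W$. The Chalker--Coddington network \cite{CC} with Haar nodes is another special case.

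Almost surely the spectrum of $U$ is simple and no entry of an eigenvector vanishes (see Section \ref{s:2}). Let $\psi$ be one of the $N$ normalized eigenvectors, chosen uniformly and given a uniform phase, and set
\[
p_e=\|\psi_e\|^2,\qquad p(x)=\sum_{e_-=x}p_e=\sum_{e_+=x}p_e,\qquad |p|=\sum_ep_e .
\]
The two expressions for $p(x)$ agree because $U_x$ is unitary. The ensemble is invariant under conjugation by $\prod_eU(W_e)$. Hence, given $p$, the vectors $\psi_e/\|\psi_e\|$ are independent and uniform on their spheres, and the law of $\psi$ is determined by the law $\mathbf P$ of $p$.

One-dimensional band matrices were predicted in \cite{FM:91} to pass from localized to delocalized eigenvectors at $W\asymp\sqrt N$. The supersymmetric transfer operator method, developed for the density of states in \cite{SS:16} with this crossover in view, gave sine-kernel pair correlations on the delocalized side \cite{SS:21}. The two sides are now understood for several Hermitian ensembles, see \cite{YY,ER,Dr,FZ}. Inside the critical window, Ghosal and Remy \cite{GR} proved for the Gaussian block ring that the eigenvalues and eigenvector profiles have a joint limit. That limit is encoded by a random entire function built from the DMPK diffusion, and the profile is shown to have positive variance. For $d\ge2$ there are delocalization results for band widths growing with the volume \cite{DYYY2,DYYY3,LY}.

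Explicit laws for the whole eigenvector are much rarer. On an interval the profile is described by the exponential of a Brownian motion with drift; see \cite{FM:94} for the sigma-model analysis and \cite{RV} for a theorem on Schr\"odinger operators. A Brownian description on the ring was obtained in \cite{Han} for a non-Hermitian ensemble. In the symmetry class C, certain averages have an exact classical representation on every graph \cite{GLR,BCC}. We know of no formula for the law of an eigenvector of a unitary-class band matrix on a graph with cycles. The purpose of this paper is to give one.

The formula has two ingredients. The first is a classical law $\mathbf Q$ of $p$, sampled as follows.
\begin{enumerate}
\item Choose a root $o\in V$ with probability $n_o/N$.
\item Choose a spanning tree $\mathcal T$ directed towards $o$ with probability $\kappa^{-1}\prod_{e\in \mathcal T}W_e$. By the matrix-tree theorem the normalization $\kappa$ does not depend on $o$.
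\item Independently at each $x$, take $(\omega_e)_{e_-=x}$ with the Dirichlet law of parameters $W_e+1_{e\in \mathcal T}$.
\item Put $p_e=\pi(e_-)\omega_e$, where $\pi$ is the stationary distribution of the Markov chain with transition probabilities $\omega$.
\end{enumerate}
The second ingredient is a Laplacian with $2\times2$ matrix conductances. Attach to each vertex a unit column vector $s_x\in\mathbb{C}^2$, and write $ds$ for the product of the uniform probability measures. Fix any $o\in V$. On functions $w:V\to\mathbb{C}^2$ with $w_o=0$ define, for $x\ne o$,
\begin{equation}\label{L}
(\cL_sw)_x=\sum_{e_-=x}p_e\,\mathsf E_e(w_{e_+}-w_x)-\sum_{e_+=x}p_e\,(1-\mathsf E_e)(w_{e_-}-w_x),\qquad
\mathsf E_e=\frac{s_{e_-}s_{e_+}^*}{s_{e_+}^*s_{e_-}}.
\end{equation}
If all $s_x$ are equal, we write $s=s^0$. In that case the matrix-tree theorem gives $\det\cL_{s^0}=(-1)^{|V|-1}T(p)^2$, where $T(p)=\sum_{\mathcal T}\prod_{e\in \mathcal T}p_e$ is the sum over the spanning trees directed towards $o$.

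Our main result is the following.

\begin{theorem}\label{t:1}
For every $G$ and every choice of $(W_e)$ as above,
\begin{equation}\label{main}
\frac{d\mathbf P}{d\mathbf Q}(p)=\kappa Z(p),\qquad
Z(p)=\int\prod_{e\in E}(s_{e_+}^*s_{e_-})^{W_e}\,\frac{\det\cL_s}{\det\cL_{s^0}}\,ds .
\end{equation}
The function $Z$ is strictly positive, and the integrand is bounded in modulus by $\prod_e|s_{e_+}^*s_{e_-}|^{W_e-1}$. In particular
\begin{equation}\label{dom}
\mathbf P\le C_G\mathbf Q,\qquad C_G=\kappa\int\prod_{e\in E}|s_{e_+}^*s_{e_-}|^{W_e-1}ds .
\end{equation}
\end{theorem}
No limit is taken in (\ref{main}). For an undirected graph, $C_G/\kappa$ is the partition function of a classical Heisenberg ferromagnet with spins $\nu_x\in S^2$, defined through the Pauli matrices by $\nu_x\cdot\sigma=2s_xs_x^*-1$.

\begin{corollary}\label{c:1}
Let $G$ be undirected.

(i) If $G$ is a tree, then $\mathbf P=\mathbf Q$.

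(ii) Let $W_e=W$, and let $r$ be the largest effective resistance between two vertices of $G$ with unit conductances. If $W-1\ge64r|V|$, then
\[
\sup_A|\mathbf P(A)-\mathbf Q(A)|\le\frac{(4r+1)|V|}{W-1}.
\]
\end{corollary}
On a path with $W_e=W$, part (i) says that $\log p_e$ is exactly a random walk as one moves away from the root. Its steps are $\log(\gamma_W/\gamma_{W+1})$, with independent Gamma variables of the indicated shapes, and have mean $-1/W$. On a torus, part (ii) describes all $N$ entries of $\psi$ jointly, in total variation, when $W^2\gg N\log N$ for $d=2$ and when $W^2\gg N$ for $d\ge3$.

Now let $G$ be the ring $\mathbb{Z}/m\mathbb{Z}$ with $m\ge3$ and $W_e=W$, so that $N=2mW$. Let $a_x$ and $b_x$ be the values of $p$ on the edges $x\to x+1$ and $x+1\to x$. The current $j=a_x-b_x$ does not depend on $x$. Rescale $p$ so that $a_0b_0=1$, and put
\[
t_x=\tfrac12\log(a_xb_x),\qquad \theta_x=\tfrac12\log(a_x/b_x),\qquad \eta_x=\theta_x+\theta_{x-1}.
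\]
Since $2\sinh\theta_x=je^{-t_x}$, the variables $(t_1,\dots,t_{m-1},j)\in\mathbb{R}^m$ determine $p$. Define
\begin{align}
&\lambda_l=\prod_{i=1}^l\frac{W-i}{W+i},\qquad \Lambda_k=\begin{pmatrix}\lambda_{k-1}&0\\0&\lambda_k\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\notag\\
&S(\eta)=\sum_{k=1}^W2k\Big(\Tr\prod_{x=1}^m\big(\Lambda_ke^{\eta_x\sigma_1}\big)-\Tr\Lambda_k^m\Big).\label{S}
\end{align}

\begin{theorem}\label{t:2}
On the ring, $(t_1,\dots,t_{m-1},j)$ has the density
\begin{equation}\label{ring}
\frac{|p|\,S(\eta)}{Nj^2}\prod_{x=1}^m\frac{c_W}{q_x^{W+1/2}\cosh\theta_x},\qquad
q_x=\frac{\cosh(t_x-t_{x-1})+\cosh\eta_x}{2},
\end{equation}
where $t_0=t_m=0$ and $c_W=4^{-W}\Gamma(2W)/\Gamma(W)^2$.
\end{theorem}

To describe the crossover, let $\mu_\tau$ be the law of $\sqrt2$ times the standard Brownian bridge from $0$ to $0$ on $[0,\tau]$. For $h\in C[0,\tau]$ introduce the discriminant of the Dirac system with potential $h$:
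\[
d_k(h)=\Tr Y(\tau),\qquad Y'(y)=\begin{pmatrix}k&h(y)\\h(y)&-k\end{pmatrix}Y(y),\qquad Y(0)=1 .
\]

\begin{theorem}\label{t:3}
Let $W\to\infty$ and $m/W\to\tau\in(0,\infty)$. Let $B^W$ be the piecewise linear function with $B^W(x\tau/m)=t_x$. Then $(B^W,Wj)$ converges in law in $C[0,\tau]\times\mathbb{R}$ to a pair $(B,J)$ whose density with respect to $\mu_\tau(dB)\,dJ$ is
\begin{equation}\label{crit}
R(B,J)=\frac{e^{-\tau/4}}{\tau\sqrt{4\pi\tau}}\Big(\int_0^\tau e^{B}\Big)\,e^{-\frac14\int_0^\tau h^2}\,
\sum_{k\ge1}2k\,e^{-k^2\tau}\,\frac{d_k(h)-2\cosh k\tau}{J^2},\qquad h=Je^{-B}.
\end{equation}
\end{theorem}

Thus the mass profile of the eigenvector converges to $e^{B(y)}dy/\int e^B$. If a magnetic flux is threaded through the ring, the derivative of the eigenphase with respect to the flux is $j/|p|$. This level velocity measures the sensitivity to boundary conditions considered by Edwards and Thouless \cite{ET}. Multiplied by $N$, it converges jointly with the profile to $\tau J/\int e^B$. In the expansion of $d_k(h)$ in powers of $J$, the odd terms vanish and the even terms are positive. So $R>0$, and the law of $B$ is equivalent to $\mu_\tau$. In particular the limiting profile is almost surely nowhere differentiable.

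The starting point of the proof is a Kac--Rice formula for an eigenvector, an idea used for mean-field ensembles in \cite{F:25,FSS}. What makes it effective for (\ref{U}) is that conditioning on an eigenvector constrains each $U_x$ separately. For acyclic networks the link with Dirichlet environments is immediate and known, see \cite[Appendix C]{BHL}; the factor $Z$ accounts for the returns of the wave. The change of variables from $\omega$ to $p$ in Section \ref{s:4} is due to Sabot \cite{Sa}. The spins play the role of the compact sector in Zirnbauer's color--flavor transformation \cite{Zi}, but no Grassmann variables are needed.

Two things are not proved here. We expect (\ref{crit}) to be the limit also for the Gaussian ring of \cite{GR}, after a rescaling of $\tau$, but our theorems concern only the ensemble (\ref{U}). Also, although (\ref{main}) holds on two-dimensional tori of any size, we have not been able to deduce localization from it. To our knowledge that question remains open in the unitary class.

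Section \ref{s:2} derives an integral representation of $\mathbf P$ involving an averaged determinant. Section \ref{s:3} computes this average and proves Theorem \ref{t:1} and Corollary \ref{c:1}. Theorem \ref{t:2} is obtained by transfer matrices in Section \ref{s:4}, and Section \ref{s:5} contains the proof of Theorem \ref{t:3}.

\section{Integral representation}\label{s:2}

Fix $o\in V$, and let $\hat U$ be the matrix (\ref{U}) with $U_o$ replaced by $0$.

Replace each edge $e$ by $W_e$ parallel edges. The resulting graph has an Euler circuit, and the cyclic permutation of the basis vectors $\delta_1,\dots,\delta_N$ along this circuit is a possible value of $U$. At this value the polynomials $\det(\delta_i,U\delta_i,\dots,U^{N-1}\delta_i)$ and $\det(1-\hat U)$ do not vanish. A product of unitary groups is a connected analytic manifold, so they are non-zero almost surely. Hence every $\delta_i$ is almost surely cyclic, which shows that the spectrum is simple and that eigenvectors have no zero entries. We may also define
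\[
\psi^a=(1-\hat U)^{-1}a,\qquad a\in O_o .
\]
This is the wave obtained by removing the vertex $o$ and sending in $a$. Denote by $p^{(1)},\dots,p^{(N)}$ the intensities of the normalized eigenvectors of $U$.

\begin{lemma}\label{l:open}
Let $a$ be uniform on the unit sphere of $O_o$ and independent of $U$. For every measurable $F\ge0$ which is invariant under rescaling of $p$,
\begin{equation}\label{open}
\E\sum_{k=1}^Np^{(k)}(o)F(p^{(k)})=n_o\,\E F\big(p(\psi^a)\big).
\end{equation}
\end{lemma}
\textit{Proof.} The matrix $U(\varphi)=\hat U+e^{i\varphi}U_o$ has the law of $U$. Choose analytic branches $\vartheta_k(\varphi)$ of its eigenphases and of its eigenvectors. First order perturbation theory gives $\vartheta_k'(\varphi)=p^{(k)}(o)$. Therefore
\begin{equation}\label{area}
\int_0^{2\pi}\sum_kp^{(k)}(o)F(p^{(k)})\,d\varphi=\int_0^{2\pi}\sum_{(k,\varphi):\ e^{i\vartheta_k(\varphi)}=e^{i\vartheta}}F(p^{(k)})\,d\vartheta .
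\end{equation}
Fix $\vartheta$ such that $1-e^{-i\vartheta}\hat U$ is invertible. For $a\in O_o$ put $\psi=(1-e^{-i\vartheta}\hat U)^{-1}a$, and let $\mathcal S a$ be the component of $\psi$ in $I_o$. Since
\[
\|\psi\|^2=\|a\|^2+\|\hat U\psi\|^2=\|a\|^2+\|\psi\|^2-\|\mathcal Sa\|^2,
\]
the map $\mathcal S:O_o\to I_o$ is unitary. The solutions of $U(\varphi)\psi=e^{i\vartheta}\psi$ are exactly these $\psi$ with $U_o\mathcal Sa=e^{i(\vartheta-\varphi)}a$. So the inner sum in (\ref{area}) runs over the $n_o$ eigenvectors $a$ of $U_o\mathcal S$. Given $\hat U$, this matrix is Haar distributed, and a uniformly chosen eigenvector of it is uniform on the sphere up to a phase. Taking expectations, and using that $e^{-i\vartheta}\hat U$ has the law of $\hat U$, we get (\ref{open}). $\square$

\medskip

Let $\zeta=(\zeta_x)_{x\in V}$ be a family of unit vectors $\zeta_x\in O_x$ whose components $\zeta_e\in\mathbb{C}^{W_e}$ are all non-zero. Put $\omega_e=\|\zeta_e\|^2$. If the $\zeta_x$ are independent and uniform, then $\omega$ has the product Dirichlet law with parameters $W_e$, which we denote by $\mathbf D$. Let $P_{xy}=\sum_{e_-=x,e_+=y}\omega_e$, let $\pi$ be the stationary distribution of $P$, and set
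\begin{equation}\label{Delta}
\Delta_o=\det(\delta_{xy}-P_{xy})_{x,y\ne o}=\sum_{\mathcal T\ \mathrm{towards}\ o}\ \prod_{e\in \mathcal T}\omega_e>0 .
\end{equation}
With $r_x=(\pi(x)/\pi(o))^{1/2}$, the stationarity of $\pi$ allows us to write
\begin{equation}\label{psi}
\psi(\zeta):=\sum_xr_x\zeta_x=\sum_xr_x\alpha_x
\end{equation}
with unit vectors $\alpha_x\in I_x$. We have $\alpha_x^*\zeta_y=P_{yx}r_y/r_x$, and hence
\begin{equation}\label{gram}
\det(\delta_{xy}-\alpha_x^*\zeta_y)_{x,y\ne o}=\Delta_o .
\end{equation}
For arbitrary unit vectors $\alpha_x\in I_x$ and $\zeta_x\in O_x$ define
\[
D(\alpha,\zeta)=\E\big\{|\det(1-\hat U)|^2\ \big|\ U_x\alpha_x=\zeta_x,\ x\ne o\big\}.
\]
Here the conditioning means that the restrictions $U_x:I_x\ominus\alpha_x\to O_x\ominus\zeta_x$ are independent and Haar distributed. The function $D$ is continuous.

\begin{lemma}\label{l:KR}
For almost every unit vector $a\in O_o$ and every measurable $F\ge0$,
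\begin{equation}\label{KR}
\E F(\psi^a)=\int F(\psi(\zeta))\,\frac{D(\alpha,\zeta)}{\Delta_o}\prod_{x\ne o}d\zeta_x ,
\end{equation}
where $\zeta_o=a$, the $d\zeta_x$ are uniform probability measures, and $\alpha$ is given by (\ref{psi}).
\end{lemma}
\textit{Proof.} Let $\cH'=\bigoplus_{x\ne o}O_x$, and let $\Omega$ be the set of $\psi\in a+\cH'$ with all $\psi_e\ne0$. By Lemma \ref{l:open}, for almost every $a$ we have $\psi^a\in\Omega$ almost surely. So it suffices to consider continuous $F$ with compact support in $\Omega$.

Let $\xi$ be an independent standard Gaussian vector in $\cH'$, and let $g_\varepsilon$ be the density of $\varepsilon\xi$. The vector $\psi_\varepsilon=(1-\hat U)^{-1}(a+\varepsilon\xi)$ tends to $\psi^a$ as $\varepsilon\to0$. Its density on $a+\cH'$ is
\[
\E\big\{|\det(1-\hat U)|^2g_\varepsilon(\psi-\hat U\psi-a)\big\}.
\]
For $\psi\in\Omega$ write its component in $I_x$ as $r_x(\psi)\alpha_x(\psi)$, with $r_x>0$ and $\|\alpha_x\|=1$. Conditioning on the independent uniform vectors $\zeta_x=U_x\alpha_x(\psi)$, we obtain
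\begin{equation}\label{eps}
\E F(\psi_\varepsilon)=\int F(\psi)D(\alpha(\psi),\zeta)\,g_\varepsilon(\Xi)\,d\psi\prod_{x\ne o}d\zeta_x,\qquad
\Xi=\psi-a-\sum_{x\ne o}r_x(\psi)\zeta_x .
\end{equation}
Suppose that $\Xi=0$ and $\psi\in\Omega$. Then all $\omega_e$ are positive, and $r_x^2=P_{ox}+\sum_{y\ne o}r_y^2P_{yx}$ for $x\ne o$. Since $\Delta_o\ne0$, this forces $\psi=\psi(\zeta)$. Conversely, $\psi(\zeta)$ is a zero of $\Xi$. At this zero the differential of $\Xi$ in $\psi$ is the real linear map
\[
\delta\psi\mapsto\delta\psi-\sum_{x\ne o}\zeta_x\,\Re(\alpha_x^*\delta\psi),
\]
whose determinant is $\Delta_o$ by (\ref{gram}).

Thus $(\psi,\zeta)\mapsto(\Xi,\zeta)$ is injective on the compact set $\{\Xi=0,\ \psi\in\mathrm{supp}\,F\}$ and is a local diffeomorphism at its points. It is therefore a diffeomorphism on a neighbourhood of this set. Insert in (\ref{eps}) a continuous cutoff supported in that neighbourhood and equal to $1$ near the compact set. This changes the integral by $o(1)$, because $\|\Xi\|$ is bounded below on the rest of the support of the integrand. Passing to the variables $(\Xi,\zeta)$ and letting $\varepsilon\to0$ gives (\ref{KR}). $\square$

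\section{Analysis of the determinant}\label{s:3}

In this section $\psi=\psi(\zeta)$, and $\alpha$ is as in (\ref{psi}). Put
\[
X=\bigoplus_{x\in V}(O_x\ominus\zeta_x),\qquad Y=\bigoplus_{x\in V}(I_x\ominus\alpha_x),\qquad
\cC=\{\phi\in\cH:\ \zeta_x^*\phi=\alpha_x^*\phi\ \hbox{ for all }x\},
\]
and let $\Pi_X,\Pi_Y$ be the orthogonal projections onto $X,Y$. By (\ref{psi}), the equation at $o$ in the definition of $\cC$ follows from the other ones. For $\phi\in\cC$ we have $\|\Pi_X\phi\|=\|\Pi_Y\phi\|$.

Let $U_0=\sum_{x\ne o}\zeta_x\alpha_x^*$. By (\ref{gram}), $\det(1-U_0)=\Delta_o$. For $f\in X$, the vector $\phi=(1-U_0)^{-1}f$ satisfies $\phi=f+\sum_{x\ne o}\zeta_x\alpha_x^*\phi$. Hence $\phi\in\cC$ and $\Pi_X\phi=f$. It follows that
\[
M:\ \Pi_X\phi\mapsto\Pi_Y\phi,\qquad\phi\in\cC,
\]
is a well defined unitary map from $X$ onto $Y$. It does not depend on $o$, and it equals $\Pi_Y(1-U_0)^{-1}$ on $X$.

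Choose orthonormal bases in the summands of $X$ and $Y$. Each row and each column $i$ of $M$ then has a label $x(i)\in V$, and each label occurs in $n_x-1$ rows and in $n_x-1$ columns. Define
\[
M[s]_{ik}=M_{ik}\,s_{x(i)}^*s_{x(k)} .
\]
The ratio $\det M[s]/\det M$ depends neither on the choice of these bases nor on their ordering.

\begin{lemma}\label{l:spin}
We have
\begin{equation}\label{spin}
D(\alpha,\zeta)=\Delta_o^2\prod_{x\ne o}n_x\int\frac{\det M[s]}{\det M}\,ds\ \ge\ \Delta_o^2 .
\end{equation}
\end{lemma}
\textit{Proof.} Under the conditioning, $\hat U=U_0+U'$. Here $U'=\bigoplus_xU'_x$ maps $Y$ to $X$, $U'_o=0$, and the other $U'_x$ are independent Haar matrices of size $n_x-1$. Therefore
\[
\det(1-\hat U)=\Delta_o\det(1-U'M)=\Delta_o\sum_{|A|=|B|}(-1)^{|A|}\det U'_{AB}\det M_{BA},
\]
where $A,B$ are sets of indices. Let $A_x$ be the part of $A$ with label $x$. The minor $\det U'_{AB}$ vanishes unless $|A_x|=|B_x|$ for all $x$ and $A_o=\emptyset$. In that case it is a product of minors of the $U'_x$.

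The minors of order $k$ of a matrix in $U(n-1)$ are the matrix elements of its $k$th exterior power. These representations, $0\le k\le n-1$, are irreducible and inequivalent. Schur orthogonality gives
\begin{equation}\label{schur}
\E|\det(1-U'M)|^2=\sum_{|A_x|=|B_x|,\ A_o=\emptyset}|\det M_{BA}|^2\prod_{x\ne o}\binom{n_x-1}{|A_x|}^{-1}\ge1 .
\end{equation}

Now write $s_x=(f_x,g_x)^t$. Then $M[s]=\bar fMf+\bar gMg$, where $f,g$ are regarded as diagonal matrices. Expand the determinant of this sum in products of complementary minors. Since $M$ is unitary, Jacobi's identity says that the signed complementary minor of $M_{BA}$ equals $\det M\cdot\overline{\det M_{BA}}$. Hence
\[
\frac{\det M[s]}{\det M}=\sum_{|A|=|B|}|\det M_{BA}|^2\prod_x\bar g_x^{|B_x|}g_x^{|A_x|}\,\bar f_x^{\,n_x-1-|B_x|}f_x^{\,n_x-1-|A_x|}.
\]
The left side is invariant under a common rotation of all $s_x$, so in the integral we may fix $s_o=(1,0)^t$. This forces $A_o=B_o=\emptyset$. The integration over $s_x$, $x\ne o$, forces $|A_x|=|B_x|$, and
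\[
\int|g|^{2k}|f|^{2(n-1-k)}ds=\frac1n\binom{n-1}{k}^{-1}.
\]
Comparison with (\ref{schur}) proves the lemma. $\square$

\medskip

Next we remove the directions orthogonal to the eigenvector. The space $\cH_1=\bigoplus_e(\mathbb{C}^{W_e}\ominus\psi_e)$ is contained in $\cC$, $X$ and $Y$, and $M$ is the identity on it. A vector of $\mathbb{C}^{W_e}\ominus\psi_e$ has label $e_-$ in $X$ and label $e_+$ in $Y$. Consequently
\begin{equation}\label{red}
\frac{\det M[s]}{\det M}=\prod_e(s_{e_+}^*s_{e_-})^{W_e-1}\,\frac{\det M_0[s]}{\det M_0},
\end{equation}
where $M_0:X_0\to Y_0$ is the restriction of $M$ to $X_0=X\ominus\cH_1$, and $Y_0=Y\ominus\cH_1$. The matrix $M_0[s]$ is obtained by multiplying the unitary $M_0\otimes1_{\mathbb{C}^2}$ by an isometry on the right and by the adjoint of an isometry on the left. So
\begin{equation}\label{le1}
|\det M_0[s]/\det M_0|\le1 .
\end{equation}

Write the vectors orthogonal to $\cH_1$ as $\phi_e=u_e\psi_e$. Such a vector belongs to $\cC$ if and only if $u$ belongs to
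\[
\cC_0=\Big\{u\in\mathbb{C}^E:\ \sum_{e_-=x}p_eu_e=\sum_{e_+=x}p_eu_e\ \hbox{ for all }x\Big\}.
\]
Denote the common value of these two sums by $p(x)\langle u\rangle_x$. Then $\Pi_X\phi$ and $\Pi_Y\phi$ correspond to $(u_e-\langle u\rangle_{e_-})_e$ and $(u_e-\langle u\rangle_{e_+})_e$.

For $s=(f,g)^t$ put $s^\perp=(-\bar g,\bar f)^t$, so that $\det(s,s^\perp)=1$. Let $\cK$ be any complement of the constants in $\cC_0$, and define $\Phi_s:\cK\otimes\mathbb{C}^2\to X_0\oplus Y_0$ by
\begin{equation}\label{Phi}
\Phi_su=\Big(\big((s^\perp_{e_-})^*(u_e-\langle u\rangle_{e_-})\big)_e,\ \big(s_{e_+}^*(u_e-\langle u\rangle_{e_+})\big)_e\Big).
\end{equation}
All determinants below are taken in bases which do not depend on $s$.

\begin{lemma}\label{l:Phi}
If all $s_{e_+}^*s_{e_-}$ are non-zero, then
\[
\frac{\det M_0[s]}{\det M_0}=\frac{\det\Phi_s}{\det\Phi_{s^0}}=\prod_e(s_{e_+}^*s_{e_-})\,\frac{\det\cL_s}{\det\cL_{s^0}} .
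\]
\end{lemma}
\textit{Proof.} The map $\Pi_X$ is onto $X_0$ and its kernel in $\cC_0$ consists of the constants. So it identifies $\cK$ with $X_0$. Write the component with label $x$ of an element of $X_0\otimes\mathbb{C}^2$ as $v'_x\otimes s_x^\perp+v''_x\otimes s_x$. The determinant of this substitution does not depend on $s$. In the variables $(v',v'')$ the map $\Phi_s$ is block triangular, with diagonal blocks $1$ and $M_0[s]$. Since $M_0[s^0]=M_0$, the first equality follows.

For the second one, take $u:E\to\mathbb{C}^2$ and $w:V\to\mathbb{C}^2$ with $w_o=0$. Consider the square linear map $\mathcal D_s$ which sends $(u,w)$ to
\begin{equation}\label{big}
(s^\perp_{e_-})^*(u_e-w_{e_-}),\quad s_{e_+}^*(u_e-w_{e_+})\quad(e\in E);\qquad
\sum_{e_-=x}p_eu_e-\sum_{e_+=x}p_eu_e\quad(x\ne o).
\end{equation}
We compute its determinant in two ways.

As functions of $u_e$, the first two expressions have determinant $-s_{e_+}^*s_{e_-}$. They both vanish at $u_e=w_{e_-}+\mathsf E_e(w_{e_+}-w_{e_-})$, and for this $u$ the third expression is $(\cL_sw)_x$. The Schur complement formula gives
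\[
\det\mathcal D_s=\pm\prod_e(s_{e_+}^*s_{e_-})\det\cL_s ,
\]
with a sign independent of $s$.

On the other hand, the third group in (\ref{big}) does not depend on $s$, is surjective, and has kernel $\cC_0\otimes\mathbb{C}^2$. Up to a constant factor we may therefore restrict the first two groups to $u\in\cC_0\otimes\mathbb{C}^2$. As coordinates use the component of $u$ in $\cK\otimes\mathbb{C}^2$ and the vectors $z_x=\langle u\rangle_x-w_x$, $x\in V$. Split the first two groups into their $p$-weighted means at each vertex and the centred parts. The centred parts give $\Phi_s$. The means are $(s_x^\perp)^*z_x$ and $s_x^*z_x$, a map with constant determinant. Hence $\det\mathcal D_s/\det\Phi_s$ does not depend on $s$, which proves the lemma. $\square$

\medskip

\textit{Proof of Theorem \ref{t:1}.} By (\ref{red}) and Lemma \ref{l:Phi}, the integral in (\ref{spin}) equals $Z(p)$. So $Z>0$, and (\ref{le1}) gives the bound on the integrand. Lemmas \ref{l:open}, \ref{l:KR} and \ref{l:spin} yield
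\[
\E\sum_kp^{(k)}(o)F(p^{(k)})=\prod_xn_x\int F\,\Delta_oZ\,d\mathbf D .
\]
Summing over $o$ and dividing by $N$, we get
\begin{equation}\label{PD}
\frac{d\mathbf P}{d\mathbf D}=\frac{\prod_xn_x}{N}\,Z\sum_o\Delta_o .
\end{equation}
Raising the Dirichlet parameter $W_e$ by one multiplies the density by $\omega_en_{e_-}/W_e$. Together with (\ref{Delta}) this shows that $d\mathbf Q/d\mathbf D=(N\kappa)^{-1}\prod_xn_x\sum_o\Delta_o$, and (\ref{main}) follows. $\square$

\medskip

\textit{Proof of Corollary \ref{c:1}.} (i) On a tree, both $p$ and every $u\in\cC_0$ take equal values on opposite edges. Hence $M_0$ connects only equal labels, and $M_0[s]=M_0$. By (\ref{red}), $Z$ is constant, so $\mathbf P=\mathbf Q$.

(ii) By (\ref{dom}) the distance is at most $1-C_G^{-1}\le\log C_G$. For a connected network with conductances $c$, let $\kappa(c)$ be the weighted number of spanning trees and $\rho(c)$ the largest effective resistance. Put
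\[
\mathcal Z(c)=\int\exp\Big\{-\frac14\sum_{\{x,y\}}c_{xy}|\nu_x-\nu_y|^2\Big\}\prod_xd\nu_x ,
\]
where $d\nu_x$ is the uniform probability measure on $S^2$. Let $c^0$ be equal to $W-1$ on all edges. Since $|s_x^*s_y|^2=1-|\nu_x-\nu_y|^2/4$, we have $C_G\le e^{|V|/(W-1)}\kappa(c^0)\mathcal Z(c^0)$.

We integrate out one spin $\nu_x$. Put $c_x=\sum_yc_{xy}\ge1/\rho(c)$ and $\mu=|\sum_yc_{xy}\nu_y|/c_x$. If $c_x\ge64$, the integral over $\nu_x$ equals
\[
e^{-c_x(1-\mu)/2}\,\frac{1-e^{-c_x\mu}}{c_x\mu}\ \le\ \frac1{c_x}e^{-(c_x-4)(1-\mu^2)/4}.
\]
Indeed, this inequality reads $(1-e^{-c_x\mu})/\mu\le\exp\{c_x(1-\mu)^2/4+1-\mu^2\}$. For $\mu\ge1/2$ it follows from $1/\mu\le e^{1-\mu^2}$, and for $\mu\le1/2$ from $c_x\le e^{c_x/16+3/4}$.

Let $\tilde c_{yz}=c_{xy}c_{xz}/c_x$. Then $c_x(1-\mu^2)=\sum_{\{y,z\}}\tilde c_{yz}|\nu_y-\nu_z|^2$. On the remaining vertices define $c'=c+\tilde c$ and $c''=c+(1-4/c_x)\tilde c$. We have shown that $\mathcal Z(c)\le\mathcal Z(c'')/c_x$.

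The network $c'$ is the star--mesh transform of $c$, so $\kappa(c)=c_x\kappa(c')$ and $\rho(c')\le\rho(c)$. From $c''\ge(1-4\rho(c))c'$ we get $1/\rho(c'')\ge1/\rho(c)-4$. Also $\sum(c'-c'')\le2$, so the matrix-tree theorem and $\det(1+A)\le e^{\Tr A}$, $A\ge0$, give $\kappa(c')\le e^{2\rho(c'')}\kappa(c'')$. Hence
\[
\kappa(c)\mathcal Z(c)\le e^{2\rho(c'')}\kappa(c'')\mathcal Z(c'').
\]
Initially $1/\rho(c^0)=(W-1)/r\ge64|V|$. So during all $|V|-1$ eliminations $\rho\le2r/(W-1)$ and $c_x\ge64$. We conclude that $\log C_G\le(4r+1)|V|/(W-1)$. $\square$

\section{Transfer matrix approach on the ring}\label{s:4}

We may assume that $j\ne0$. Let $u_x^+$ and $u_x^-$ be the values of $u$ on the edges $x\to x+1$ and $x+1\to x$. The space $\cC_0$ consists of those $u$ for which $a_xu_x^+-b_xu_x^-$ does not depend on $x$. For $u\equiv1$ this quantity is $j$. So we can take
\[
\cK=\{u:\ u_x^+=v_x/a_x,\ u_x^-=v_x/b_x,\ \ v\in\mathbb{C}^m\}.
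\]
Each vertex has two outgoing and two incoming edges. Up to factors independent of $s$, the two components of (\ref{Phi}) at $x$ are
\[
(s_x^\perp)^*\Big(v_x-\frac{a_x}{b_{x-1}}v_{x-1}\Big),\qquad s_x^*\Big(v_x-\frac{b_x}{a_{x-1}}v_{x-1}\Big).
\]
These are the coordinates, in the basis $(s_x^\perp,s_x)$, of $v_x-A_xv_{x-1}$ with
\[
A_x=\frac{b_x}{a_{x-1}}s_xs_x^*+\frac{a_x}{b_{x-1}}(1-s_xs_x^*)=e^{t_x-t_{x-1}}e^{-\eta_x\nu_x\cdot\sigma}.
\]
Thus $\det\Phi_s$ is proportional to $\det(1-A_m\cdots A_1)=2-\Tr A_m\cdots A_1$. By (\ref{red}) and Lemma \ref{l:Phi},
\begin{equation}\label{Zring}
Z=\frac{1}{2\cosh\sum_x\eta_x-2}\int\prod_x\Big(\frac{1+\nu_x\cdot\nu_{x+1}}2\Big)^{W-1}
\Big(\Tr e^{-\eta_m\nu_m\cdot\sigma}\cdots e^{-\eta_1\nu_1\cdot\sigma}-2\Big)\prod_xd\nu_x .
\end{equation}

Let $K$ be the operator on $L^2(S^2,d\nu)$ with kernel $W((1+\nu\cdot\nu')/2)^{W-1}$. By the Funk--Hecke formula, its eigenvalue on the spherical harmonics of degree $l$ is
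\[
W\int_0^1y^{W-1}\mathrm P_l(2y-1)\,dy=\lambda_l ,
\]
where $\mathrm P_l$ is the Legendre polynomial. In particular $\lambda_l=0$ for $l\ge W$. The part of the integral in (\ref{Zring}) containing the trace equals $W^{-m}$ times the trace of the product of the operators $Ke^{-\eta_x\nu\cdot\sigma}$ on $L^2(S^2)\otimes\mathbb{C}^2$.

These operators commute with the diagonal action of $SU(2)$. For each $k\ge1$ the irreducible representation of dimension $2k$ occurs twice in $L^2(S^2)\otimes\mathbb{C}^2$, once for $l=k-1$ and once for $l=k$, and no other representation occurs. On the two-dimensional multiplicity space $K$ acts as $\Lambda_k$. Multiplication by $\nu\cdot\sigma$ is a self-adjoint involution which changes the parity of $l$. With a suitable choice of phases it therefore acts as $-\sigma_1$. The term $-2$ in (\ref{Zring}) is the same computation with $\eta=0$. The order of the factors may be reversed by transposition, and we obtain
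\begin{equation}\label{ZS}
Z=\frac{W^{-m}S(\eta)}{2\cosh\sum_x\eta_x-2}.
\end{equation}
Since $\kappa=mW^{m-1}$, the constant in (\ref{dom}) is
\begin{equation}\label{Cring}
C_G=\frac mW\Tr K^m=\frac mW\sum_{l=0}^{W-1}(2l+1)\lambda_l^m .
\end{equation}

\textit{Proof of Theorem \ref{t:2}.} We rewrite (\ref{PD}) in the variables $p$, first with the normalization $p(o)=1$, $o=0$. An arbitrary positive function $p$ on the edges can be written as $p_e=p(e_-)\omega_e$, where $p(x)$ is the outgoing sum. Each vertex has two outgoing edges, so $dp=\prod_xp(x)\,dp(x)\,d\omega_x$. For fixed $\omega$, the conservation laws $p(x)-\sum_yp(y)P_{yx}=0$, $x\ne o$, have Jacobian $\Delta_o$ with respect to $(p(x))_{x\ne o}$. In the variables $a_x-b_x$ they have Jacobian $\pm1$. Hence
\[
d\mathbf D=\Big(\frac{\Gamma(2W)}{\Gamma(W)^2}\Big)^m\Delta_o\prod_x(a_xb_x)^{W-1}p(x)^{1-2W}\ \delta(p(o)-1)\,dj\prod_xdb_x .
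\]
The sum $T(p)$ does not depend on the root, so $\Delta_x=T(p)p(x)/\prod_yp(y)$. Substituting this into (\ref{PD}), we get
\begin{equation}\label{Pp}
d\mathbf P=\frac{|p|}{N}\Big(\frac{\Gamma(2W+1)}{\Gamma(W)^2}\Big)^mT(p)^2Z\prod_x(a_xb_x)^{W-1}p(x)^{-2W-1}\ \delta(\log p(o))\,dj\prod_xdb_x .
\end{equation}
Without the delta function this measure is invariant under rescaling of $p$. So passing to the normalization $a_0b_0=1$ amounts to replacing $\delta(\log p(o))$ by $\delta(t_0)$.

A spanning tree of the ring omits one bond. A telescoping sum gives
\[
T(p)=\sum_{k=0}^{m-1}b_0\cdots b_{k-1}a_{k+1}\cdots a_{m-1}=\frac1j\Big(\prod_xa_x-\prod_xb_x\Big).
\]
Since $\sum_x\eta_x=\log\prod_x(a_x/b_x)$, formula (\ref{ZS}) now yields
\[
T(p)^2Z=W^{-m}j^{-2}S(\eta)\prod_xa_xb_x .
\]
Finally, $a_xb_x=e^{2t_x}$,
\[
p(x)^2=(a_x+b_{x-1})(b_x+a_{x-1})=4e^{t_x+t_{x-1}}q_x ,
\]
and $db_x=e^{t_x}dt_x/\cosh\theta_x$ for fixed $j$. When these are inserted in (\ref{Pp}), the powers of $e^{t_x}$ cancel. The constant per vertex is $\Gamma(2W+1)/(\Gamma(W)^2W2^{2W+1})=c_W$. This proves (\ref{ring}). $\square$

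\section{Proof of Theorem \ref{t:3}}\label{s:5}

Write $\nabla t_x=t_x-t_{x-1}$ and $J=Wj$. The function $f_W(u)=c_W\cosh^{-2W}(u/2)$ is the density of the logarithm of the ratio of two independent Gamma variables of shape $W$. Let $\mu^W$ be the law of the $m$-step random walk with step density $f_W$, conditioned to return to $0$. Since $q_x=\cosh^2(\nabla t_x/2)+\sinh^2(\eta_x/2)$, Theorem \ref{t:2} says that $(t,J)$ has the following density with respect to $\mu^W(dt)\,dJ$:
\begin{equation}\label{RW}
R_W=f_W^{*m}(0)\,\frac{|p|}{2m}\,\frac{S(\eta)}{J^2}\prod_{x=1}^m\frac{1}{\cosh(\nabla t_x/2)\cosh\theta_x}
\Big(1+\frac{\sinh^2(\eta_x/2)}{\cosh^2(\nabla t_x/2)}\Big)^{-W-1/2}.
\end{equation}

\textit{The reference bridge.} The characteristic function of $f_W$ is
\[
\frac{|\Gamma(W+i\xi)|^2}{\Gamma(W)^2}=\prod_{k\ge0}\Big(1+\frac{\xi^2}{(W+k)^2}\Big)^{-1}.
\]
If $n/W\to y>0$, its $n$th power tends to $e^{-y\xi^2}$ and is at most $(1+n\xi^2/4W)^{-1}$. Hence $f_W^{*n}$ converges uniformly to the Gaussian density of variance $2y$. In particular $f_W^{*m}(0)\to(4\pi\tau)^{-1/2}$.

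For fixed $\varepsilon>0$, the first $m-n$ steps of the bridge, $n=[\varepsilon m]$, have the density $f_W^{*n}(t_{m-n})/f_W^{*m}(0)$ with respect to the free walk. This density is bounded and converges uniformly. The same is true for the last $m-n$ steps. The steps of the free walk have variance $(2+o(1))/W$ and fourth moment $O(W^{-2})$. Donsker's theorem and the law of large numbers therefore show that, under $\mu^W$,
\begin{equation}\label{conv}
\Big(B^W,\ \sum_x(\nabla t_x)^2\Big)\to(B,2\tau)\quad\hbox{in law},\qquad B\sim\mu_\tau .
\end{equation}
By Skorokhod's theorem we may assume that this convergence is almost sure. Then also $\max_x|\nabla t_x|\to0$.

\medskip

\textit{Convergence of the density.} Fix $J\ne0$ and put $h=Je^{-B}$. Uniformly in $x$ we have $\theta_x=O(1/W)$ and $W\eta_x=h(x\tau/m)+o(1)$. Consequently $|p|/2m\to\tau^{-1}\int e^B$, and the product in (\ref{RW}) tends to
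\[
\exp\Big\{-\frac{2\tau}8-\frac14\int_0^\tau h^2\Big\}.
\]
For fixed $k$, uniformly in $x$,
\[
\Lambda_ke^{\eta_x\sigma_1}=1-\frac{k^2}{W}+\frac1W\begin{pmatrix}k&h(x\tau/m)\\h(x\tau/m)&-k\end{pmatrix}+o(W^{-1}).
\]
So the $k$th term of (\ref{S}) tends to $2ke^{-k^2\tau}(d_k(h)-2\cosh k\tau)$. Since $0\le\lambda_l\le e^{-l(l+1)/W}$, this term is bounded by $8k\exp\{\sum_x|\eta_x|-k(k-1)m/W\}$, and the limit can be taken in the sum. Thus $R_W\to R$ almost surely.

The same bound on $\lambda_l$ shows that the constant $C_G$ of (\ref{Cring}) stays bounded. By (\ref{ZS}) and (\ref{dom}),
\[
0\le S(\eta)\le\frac{WC_G}{m}\Big(2\cosh\sum_x\eta_x-2\Big).
\]
Also $|\sum_x\eta_x|\le(m/W)|J|\max_xe^{-t_x}$, and the product in (\ref{RW}) is at most $1$. Hence for each $L$ the functions $R_W$ are bounded, uniformly in $W$, on the set
\[
\Omega_L=\{\max_x|t_x|\le L,\ |J|\le L\}.
\]
By dominated convergence,
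\begin{equation}\label{vague}
\E F(B^W,Wj)\to\int F\,R\,d\mu_\tau\,dJ
\end{equation}
for every bounded continuous $F$ with bounded support in $C[0,\tau]\times\mathbb{R}$.

\medskip

\textit{No loss of mass.} It remains to show that $\mathbf P(\Omega_L^c)\to0$ as $L\to\infty$, uniformly in large $W$. Since $\mathbf P\le C_G\mathbf Q$, it is enough to prove this for $\mathbf Q$.

Under $\mathbf Q$, given the root and the tree, the variables
\[
y_x=\log\frac{a_x}{b_{x-1}}=\log\frac{\omega_{x\to x+1}}{\omega_{x\to x-1}}
\]
are independent, with means and variances $O(1/W)$. By Kolmogorov's inequality the quantity
\[
\mathcal M=\max_{x}\max_{1\le k\le m}|y_{x+1}+\dots+y_{x+k}|
\]
is tight. The equations $a_x=e^{y_x}b_{x-1}$ and $a_x-b_x=j$ are solved, up to a common factor, by
\[
a_x=\sum_{k=0}^{m-1}e^{-(y_{x+1}+\dots+y_{x+k})},\qquad b_x=\sum_{k=1}^{m}e^{-(y_{x+1}+\dots+y_{x+k})},\qquad j=1-e^{-\sum_xy_x}.
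\]
All these $a_x$ and $b_x$ lie in $[me^{-\mathcal M},me^{\mathcal M}]$. After rescaling to $a_0b_0=1$ we get
\[
|t_x|\le2\mathcal M,\qquad |J|\le\frac Wm\,e^{\mathcal M}(1+e^{\mathcal M}).
\]
This is the required tightness. Hence (\ref{vague}) holds for all bounded continuous $F$, and in particular $R$ has total mass $1$. $\square$

\begin{thebibliography}{99}
\bibitem{BHL} G. Barraquand, A. K. Hartmann, P. Le Doussal, Random walks in Dirichlet random environment in dimension $d+1$, arXiv:2607.20279.
\bibitem{BCC} E. J. Beamond, J. Cardy, J. T. Chalker, Quantum and classical localization, the spin quantum Hall effect, and generalizations, Phys. Rev. B 65 (2002), 214301.
\bibitem{CC} J. T. Chalker, P. D. Coddington, Percolation, quantum tunnelling and the integer Hall effect, J. Phys. C 21 (1988), 2665.
\bibitem{Dr} R. Drogin, Localization of one-dimensional random band matrices, arXiv:2508.05802.
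\bibitem{DYYY2} S. Dubova, K. Yang, H.-T. Yau, J. Yin, Delocalization of two-dimensional random band matrices, arXiv:2503.07606.
\bibitem{DYYY3} S. Dubova, F. Yang, H.-T. Yau, J. Yin, Delocalization of non-mean-field random matrices in dimensions $d\ge3$, arXiv:2507.20274.
\bibitem{ET} J. T. Edwards, D. J. Thouless, Numerical studies of localization in disordered systems, J. Phys. C 5 (1972), 807.
\bibitem{ER} L. Erd\H{o}s, V. Riabov, The zigzag strategy for random band matrices, arXiv:2506.06441.
\bibitem{FZ} J. Fan, G. Zou, Poisson statistics of one-dimensional random band matrices, arXiv:2609.23389.
\bibitem{F:25} Y. V. Fyodorov, Kac--Rice inspired approach to non-Hermitian random matrices, preprint (2025).
\bibitem{FM:91} Y. V. Fyodorov, A. D. Mirlin, Scaling properties of localization in random band matrices: a $\sigma$-model approach, Phys. Rev. Lett. 67 (1991), 2405.
\bibitem{FM:94} Y. V. Fyodorov, A. D. Mirlin, Statistical properties of eigenfunctions of random quasi 1D one-particle Hamiltonians, Int. J. Mod. Phys. B 8 (1994), 3795.
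\bibitem{FSS} Y. V. Fyodorov, M. Shcherbina, T. Shcherbina, Eigenvector occupation statistics and extremes in the Rosenzweig--Porter model, arXiv:2611.12858.
\bibitem{GR} P. Ghosal, G. Remy, Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices, arXiv:2611.15085.
\bibitem{GLR} I. A. Gruzberg, A. W. W. Ludwig, N. Read, Exact exponents for the spin quantum Hall transition, Phys. Rev. Lett. 82 (1999), 4524.
\bibitem{Han} Y. Han, Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices, arXiv:2612.04018.
\bibitem{LY} X. Lai, F. Yang, Localization lengths for two-dimensional random band matrices: exponential lower bounds, arXiv:2609.24426.
\bibitem{RV} B. Rifkind, B. Vir\'ag, Eigenvectors of the 1-dimensional critical random Schr\"odinger operator, Geom. Funct. Anal. 28 (2018), 1394.
\bibitem{Sa} C. Sabot, Random walks in random Dirichlet environment are transient in dimension $d\ge3$, Probab. Theory Related Fields 151 (2011), 297.
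\bibitem{SS:16} M. Shcherbina, T. Shcherbina, Transfer matrix approach to 1d random band matrices: density of states, J. Stat. Phys. 164 (2016), 1233.
\bibitem{SS:21} M. Shcherbina, T. Shcherbina, Universality for 1d random band matrices, Commun. Math. Phys. 385 (2021), 667.
\bibitem{YY} H.-T. Yau, J. Yin, Delocalization of one-dimensional random band matrices, arXiv:2501.01718.
\bibitem{Zi} M. R. Zirnbauer, Supersymmetry for systems with unitary disorder: circular ensembles, J. Phys. A 29 (1996), 7113.
\end{thebibliography}

\end{document}
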